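\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,
  urlcolor=blue!45!black}
\setlist[enumerate]{leftmargin=*,itemsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{A short proof of the balancing inequalities\\
for tautological intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

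\begin{document}
\maketitle

\begin{abstract}
Liu and Xu conjectured, and recently proved, that a mixed intersection
number of psi, kappa and lambda classes does not decrease when two
indices of the same kind are moved one step toward each other.
We obtain all three inequalities from one application of the classical
Hodge index inequality for nef divisors. The proof uses neither Schur
positivity nor Lorentzian polynomials, and an elementary argument
replaces the Fujita--Kawamata theorem.
\end{abstract}

\tableofcontents

\section{Conventions, the main theorem, and earlier proofs}
\label{sec:statement}

The ground field is $\CC$, except for a reduction modulo primes in
Section~\ref{sec:nef}. For $2g-2+n>0$ let
\[
  X=\Mbar_{g,n},\qquad D=\dim X=3g-3+n.
\]
This is a smooth, proper, irreducible Deligne--Mumford stack, and we
use Chow groups with rational coefficients \cite{Vistoli}.
Let $\pi:C\to X$ be the universal curve, $D_1,\ldots,D_n$ its marked
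sections, and $\EE=\pi_*\omega_\pi$ the Hodge bundle. The cotangent
line at the $i$th marking has first Chern class $\psi_i$, and
\[
  \ell=c_1\bigl(\omega_\pi(D_1+\cdots+D_n)\bigr),\qquad
  \kappa_a=\pi_*(\ell^{a+1}),\qquad
  \lambda_a=c_a(\EE)\qquad(a\ge0).
\]
Pullbacks of divisor classes are left out of the notation.

The following statement is \cite[Conjecture 5.2]{LX07} and
\cite[Theorem 1.1]{LX26}. Our proof is completed in
Section~\ref{sec:proof}.

\begin{theorem}[Liu--Xu]\label{thm:main}
Let $0\le p<q$, and let $P$ be any monomial of codimension $D-p-q$ in
the classes $\psi_i$, $\kappa_a$, $\lambda_a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\ge2$ and $P$ contains neither $\psi_1$ nor $\psi_2$, then
$\displaystyle\int_X\psi_1^p\psi_2^qP\le\int_X\psi_1^{p+1}\psi_2^{q-1}P$.
\item $\displaystyle\int_X\kappa_p\kappa_qP\le\int_X\kappa_{p+1}\kappa_{q-1}P$.
\item $\displaystyle\int_X\lambda_p\lambda_qP\le\int_X\lambda_{p+1}\lambda_{q-1}P$.
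\end{enumerate}
\end{theorem}

The idea of combining symmetry with the Hodge index inequality is due
to Schmitt \cite{Schmitt}, who treated pure psi integrals. These are
positive, so one can compare ratios of consecutive terms. Mixed
integrals can vanish, and their factors are not divisors.

Two proofs of the general case precede this one.
Liu and Xu \cite{LX26} lift the kappa classes to a fiber power of $C$,
and deal with vanishing by inserting a telescoping weight. They regard
this weight and the lambda classes as Schur classes. They then apply
Schur positivity and the Hodge--Riemann theorem of Ross and Toma
\cite{RT} on a resolution of singularities.
Hashemi \cite[Theorem A and Corollary D]{Hashemi} lifts the lambda
classes too, using Mumford's relation to write them as Segre classes.
He shows, by the theory of Br\"and\'en and Huh \cite{BH}, that the
generating polynomial of the mixed integrals is Lorentzian. This gives
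log-concavity, the M-convexity of the support excludes internal zeros,
and balancing follows, among other results. Both proofs need $\EE$ to
be nef. In \cite{LX26} this comes from the Fujita--Kawamata
semipositivity theorem and a separate study of boundary strata.

We keep Hashemi's lifting and simplify the steps on either side of it.
First, the weight of Liu and Xu is also a Segre class, so it becomes a
product of nef divisors on a $\PP^1$-bundle. A single Hodge index
inequality there gives balancing, with no need for Schur classes,
Lorentzian polynomials, log-concave sequences, or information about
which integrals vanish (Section~\ref{sec:balancing}).
Second, the nefness of $\EE$ follows by computing the kernel of $d$ in
positive characteristic. This uses no Hodge theory and treats smooth
and nodal curves together (Section~\ref{sec:nef}).
Apart from foundational material, we quote only the three classical
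facts stated in the next section.

\section{Segre classes and the classical inputs}
\label{sec:inputs}

Let $Y$ be a proper Deligne--Mumford stack. A \emph{nef divisor} on $Y$
will mean the first Chern class of a line bundle that has nonnegative
degree on every smooth connected projective curve $\Gamma$ mapping
to $Y$. Pullbacks of nef divisors are nef.

For a vector bundle $V$ of rank $e+1$ on $Y$, let
$\varpi:\PP(V)\to Y$ be the bundle of rank-one quotients and put
$\xi=c_1(\OO(1))$. The Segre class formula
\cite[Sections 3.1--3.2]{Fulton} reads
\begin{equation}\label{eq:segre}
  \sum_{a\ge0}\varpi_*(\xi^{e+a})=c(V^\vee)^{-1}.
\end{equation}
A map $\Gamma\to\PP(V)$ consists of a map $\Gamma\to Y$ and a quotient
line bundle $Q$ of $V|_\Gamma$. The degree of $\xi$ on $\Gamma$ is then
$\deg Q$.

The first input is found in
\cite[Section 1.4 and Variant 1.6.2]{Lazarsfeld}.

\begin{theorem}[Hodge index inequality]\label{thm:HI}
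Let $W$ be an integral complete variety of dimension at least two.
Let $A,B$ be nef divisors on $W$, and let $\eta$ be a product of
$\dim W-2$ nef divisors. Then the three integrals below are
nonnegative, and
\[
  \left(\int_W A^2\eta\right)\left(\int_W B^2\eta\right)
  \le\left(\int_W AB\eta\right)^2.
\]
\end{theorem}

The same holds if $W$ is an integral proper Deligne--Mumford stack.
Indeed, $W$ has a finite surjective cover by a scheme
\cite[Proposition 2.6]{Vistoli}. Pulling back to a reduced irreducible
component that dominates $W$ multiplies all three integrals by one
positive number.

The other two inputs concern the moduli space. Part (a) below is
\cite[Chapter XIV, Corollary 5.14]{ACG}, since $\ell=\psi_{n+1}$ on
$C=\Mbar_{g,n+1}$. Part (b) is Mumford's relation
\cite[Section 5]{Mumford}.

\begin{theorem}\label{thm:classical}
\textup{(a)} The divisors $\psi_i$ on $X$ and $\ell$ on $C$ are nef.
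\quad\textup{(b)} $c(\EE)\,c(\EE^\vee)=1$.
\end{theorem}

\section{The balancing lemma for nef divisors}
\label{sec:balancing}

The next statement is the divisor case of \cite[Lemma 3.1]{LX26}, and
the sum in \eqref{eq:weight} is the weight introduced there. Realizing
it on a $\PP^1$-bundle is what makes the theorem of Ross and Toma
unnecessary.

\begin{lemma}\label{lem:balancing}
Let $0\le p<q$ and $s=p+q$. On an integral proper Deligne--Mumford
stack $Y$, let $A,B$ be nef divisors and let $\Omega$ be a product of
$\dim Y-s$ nef divisors. Put
\[
  I_i=\int_Y A^iB^{s-i}\Omega\qquad(0\le i\le s).
\]
If $I_i=I_{s-i}$ for all $i$, then $I_p\le I_{p+1}$.
\end{lemma}

\begin{proof}
If $q=p+1$, then $I_p=I_{p+1}$ by hypothesis, so let $q\ge p+2$.
Write $A=c_1(L_A)$ and $B=c_1(L_B)$, and let $\zeta=c_1(\OO(1))$ on
$W=\PP(L_A\oplus L_B)$. On a curve, a quotient line bundle of
$L_A\oplus L_B$ receives a nonzero map from one of the summands, and
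so has nonnegative degree. Thus $\zeta$ is nef, and
\[
  \eta=(AB)^p\,\zeta^{q-p-1}\,\Omega
\]
is a product of $\dim W-2$ nef divisors. For $V=L_A\oplus L_B$ the
right side of \eqref{eq:segre} is $(1-A)^{-1}(1-B)^{-1}$. The
pushforward of $\eta$ to $Y$ is therefore
\begin{equation}\label{eq:weight}
  \sum_{i=p}^{q-2}A^iB^{s-2-i}\,\Omega,
\end{equation}
and hence
\begin{equation}\label{eq:sums}
  \int_W B^2\eta=\sum_{i=p}^{q-2}I_i,\qquad
  \int_W AB\eta=\sum_{i=p+1}^{q-1}I_i,\qquad
  \int_W A^2\eta=\sum_{i=p+2}^{q}I_i.
\end{equation}
The first and third sums are equal by symmetry. By
Theorem~\ref{thm:HI}, the first is then at most the second. Cancelling
their common terms leaves $I_p\le I_{q-1}=I_{p+1}$.
\end{proof}

\section{Nefness of the Hodge bundle}
\label{sec:nef}

In this section only, $p$ denotes a prime. We consider a flat
projective family $f:S\to\Gamma$ of connected nodal curves over a
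smooth connected projective curve, and write $E=f_*\omega_f$.
All the fibers are allowed to be singular. The bundle $E$ commutes with
base change, and $R^1f_*\OO_S=E^\vee$ by Serre duality.

Proofs of semipositivity by reduction modulo primes go back at least
to Mochizuki \cite{Mochizuki}, who uses Frobenius crystals; see also
\cite{Brunebarbe}. For nodal curves the following lemma is enough. It
is a family version of the classical description of the kernel of the
Hasse--Witt map by exact differentials \cite{Serre}.

\begin{lemma}\label{lem:frobenius}
Suppose that the ground field is algebraically closed of
characteristic $p$, and let $F$ be the absolute Frobenius of $\Gamma$.
There is a homomorphism $F^*E^\vee\to E^\vee$ whose kernel is
isomorphic to a subsheaf of $E$.
\end{lemma}

\begin{proof}
Let $f':S'\to\Gamma$ be the base change of $f$ by $F$, and let
$\Phi:S\to S'$ be the relative Frobenius. We claim that
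\begin{equation}\label{eq:kernel-d}
  0\longrightarrow\OO_{S'}\longrightarrow\Phi_*\OO_S
  \xrightarrow{\ d\ }\Phi_*\omega_f
\end{equation}
is exact. This is an \'etale-local question, so we may take
$\OO_S=R[x,y]/(xy-t)$, where $R$ is the base ring and $t\in R$ may be
zero. This algebra has the $R$-basis $1,x^i,y^i$ $(i\ge1)$, and
$\omega_f$ is free on $\theta=dx/x=-dy/y$. Since
\[
  d(x^i)=ix^i\theta,\qquad d(y^i)=-iy^i\theta,
\]
the kernel of $d$ has the basis $1,x^{pi},y^{pi}$. These elements are
the images of the basis $1,x'^i,y'^i$ of
$\OO_{S'}=R[x',y']/(x'y'-t^p)$, which proves the claim.

Let $\mathcal K\subset\Phi_*\omega_f$ be the image of $d$. Because
$\Phi$ is finite and $f'_*\OO_{S'}=f_*\OO_S=\OO_\Gamma$, pushing
$0\to\OO_{S'}\to\Phi_*\OO_S\to\mathcal K\to0$ forward to $\Gamma$ gives
an exact sequence
\[
  0\longrightarrow f'_*\mathcal K\longrightarrow R^1f'_*\OO_{S'}
  \longrightarrow R^1f_*\OO_S.
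\]
The first sheaf lies in $f_*\omega_f=E$, and the other two are
$F^*E^\vee$ and $E^\vee$.
\end{proof}

We return to $\CC$ and deduce the well-known nefness of $\EE$. The
trivial summand below serves only to include genus zero.

\begin{proposition}\label{prop:nef}
Over $\CC$, every quotient line bundle $Q$ of $E$ has $\deg Q\ge0$.
Consequently $\xi=c_1(\OO(1))$ is nef on $\PP(\EE\oplus\OO_X)$.
\end{proposition}

\begin{proof}
Choose a line bundle $M$ on $\Gamma$ and a surjection
$\OO_\Gamma^k\to(E\oplus E^\vee)\otimes M$. The curve $\Gamma$, the
family $f$, the bundles $Q,M$ and the two surjections can all be
defined over a finitely generated subring of $\CC$. For every large
prime $p$ they therefore specialize to data of the same kind over
$\overline{\mathbb F}_p$, with $\deg Q$ and $\deg M$ unchanged.

In characteristic $p$, apply the map of Lemma~\ref{lem:frobenius} to
the line subbundle $Q^{-p}=F^*Q^{-1}$ of $F^*E^\vee$. Either its image
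in $E^\vee$ is nonzero, or it lies in the kernel and so embeds in $E$.
In both cases, dualizing gives a nonzero map $E\oplus E^\vee\to Q^p$.
By the choice of $M$, the line bundle $Q^p\otimes M$ has a nonzero
section. Thus
\[
  p\deg Q+\deg M\ge0
\]
for all large $p$, and so $\deg Q\ge0$.

Finally, a quotient line bundle of $E\oplus\OO_\Gamma$ contains a
nonzero image of $E$ or of $\OO_\Gamma$. That image is a line bundle of
nonnegative degree, so $\xi$ is nef.
\end{proof}

\section{Fiber products and proof of the three inequalities}
\label{sec:proof}

Each row of the following table describes a flat projective morphism
$f:T\to X$ of relative dimension $e$, with smooth connected fibers over
$\mathcal M_{g,n}$, together with a divisor $h$ on $T$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
  T & e & h & f_*(h^{e+a})\ \text{ for }a\ge0\\ \hline
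  X & 0 & \psi_i & \psi_i^a\\
  C & 1 & \ell & \kappa_a\\
  \PP(\EE\oplus\OO_X) & g & \xi & \lambda_a
\end{array}
\end{equation}
In each row $h$ is nef, by Theorem~\ref{thm:classical}(a) and
Proposition~\ref{prop:nef}. The last entry is Hashemi's observation.
It follows from \eqref{eq:segre} and $c(\EE^\vee)^{-1}=c(\EE)$, and is
valid also for $a>g$, where both sides vanish.

The next lemma is formal. Versions of it appear in
\cite[Section 5]{LX26} and \cite[Section 3]{Hashemi}.

\begin{lemma}\label{lem:lift}
Choose rows $(f_j:T_j\to X,\,e_j,\,h_j)$ of \eqref{eq:table} for
$1\le j\le r$, with repetitions allowed. Then
$Y=T_1\times_X\cdots\times_XT_r$ is an integral proper
Deligne--Mumford stack of dimension $D+\sum_je_j$. For all $a_j\ge0$
with $\sum_ja_j=D$,
\[
  \int_Y\prod_{j=1}^rh_j^{e_j+a_j}
  =\int_X\prod_{j=1}^r(f_j)_*\bigl(h_j^{e_j+a_j}\bigr).
\]
\end{lemma}

\begin{proof}
The map $Y\to X$ is flat and projective of relative dimension
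$\sum_je_j$. The part of $Y$ over $\mathcal M_{g,n}$ is smooth and
connected, and it is schematically dense by flatness. Hence $Y$ is
integral.

Let $Y'$ be the fiber product of the first $r-1$ factors. Pushforward
commutes with the flat base change $Y'\to X$
\cite[Proposition 1.7]{Fulton}. So $Y\to Y'$ pushes $h_r^{e_r+a_r}$
forward to the pullback of $(f_r)_*(h_r^{e_r+a_r})$. The other $h_j$
come from $Y'$. By the projection formula and induction on $r$, the
integrand on the left pushes forward to the integrand on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=p+q$. For $0\le i\le s$, let $I_i$ be
\[
  \int_X\psi_1^i\psi_2^{s-i}P,\qquad
  \int_X\kappa_i\kappa_{s-i}P,\qquad\text{or}\qquad
  \int_X\lambda_i\lambda_{s-i}P,
\]
in cases (i), (ii), (iii) respectively. Then $I_i=I_{s-i}$, by
exchanging the first two markings in (i), and by commutativity in (ii)
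and (iii).

Choose one row of \eqref{eq:table} for each factor of the integrand,
beginning with the two distinguished factors. Thus
$P=\prod_{j\ge3}(f_j)_*(h_j^{e_j+a_j})$ for suitable $a_j\ge0$. On the
fiber product $Y$, set
\[
  A=h_1,\qquad B=h_2,\qquad
  \Omega=h_1^{e_1}h_2^{e_2}\prod_{j\ge3}h_j^{e_j+a_j}.
\]
Here $\Omega$ is a product of $\dim Y-s$ nef divisors.
Lemma~\ref{lem:lift} gives $I_i=\int_YA^iB^{s-i}\Omega$, and
Lemma~\ref{lem:balancing} gives $I_p\le I_{p+1}$.
\end{proof}

\section{Consistency checks}
\label{sec:checks}

The two examples here are not used in the proof.

\begin{remark}[Vanishing terms]
On $\Mbar_2$ take $I_i=\int\lambda_i\lambda_{3-i}$ and $(p,q)=(0,3)$.
The sequence is $(0,c,c,0)$ with $c=1/5760$, and the three sums in
\eqref{eq:sums} are $c,2c,c$. The zeros caused by the rank of $\EE$
require no separate case.
\end{remark}

\begin{remark}[Integrality is needed]
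Embed $Z=\Mbar_{0,5}$ in $\Mbar_{0,8}$ by attaching a rational tail
with two markings at each of three marked points. The classes
$\kappa_1,\kappa_2$ restrict to those of $\Mbar_{0,5}$, whereas
$\kappa_0=6$. Hence $\int_Z\kappa_0\kappa_2=6>5=\int_Z\kappa_1^2$.
Nefness and symmetry still hold over $Z$, but the fiber square of the
universal curve is reducible there.
\end{remark}

\section*{Disclosure of AI assistance}

This manuscript was written by an AI model, Claude.
Theorems~\ref{thm:HI} and~\ref{thm:classical} are quoted from the
literature. The papers \cite{LX26,Hashemi,Schmitt} are the sources of
the ideas credited to them above, but no result of theirs is assumed.

\end{document}
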